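\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem*{open}{Open problem}
\newtheorem*{rem}{Remark}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\norm[1]{\|#1\|}
\newcommand\ab[1]{\lvert #1\rvert}
\newcommand\inn[1]{\langle #1\rangle}
\newcommand\dd{\,\mathrm{d}}
\newcommand\one{\mathbf{1}}
\newcommand{\smat}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{The uncertainty principle: a weighted theme and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The primary uncertainty principle of Wigderson and Wigderson constrains the $L^1$ and $L^\infty$ norms of $v$ and $w=Av$ whenever $A$ is a $k$-Hadamard matrix. Under the same hypothesis we prove a stronger, weighted inequality, and we show that it has a converse. Any two vectors that satisfy it, along with the trivial bound $\norm w_\infty\le\norm v_1$, are related by a $\frac34k$-Hadamard matrix once zeros are appended. The largest $k$ compatible with a given pair is thus given by an explicit formula up to a factor $4/3$, which is optimal for this formula. For tensor powers we find the exact rate, and obtain a converse to the Maassen--Uffink inequalities. On $\R^n$ with $n\ge3$, the weighted inequality gives Heisenberg's inequality with the asymptotically optimal constant $(n/2\pi e)^2$, with unitarity weakened to invertibility of $A^*A$ on $L^\infty$. For $n=2$ no such inequality holds.
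\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background}

An uncertainty principle limits how concentrated a function and its Fourier transform can be at the same time. Wigderson and Wigderson \cite{WW} showed that many such theorems, including those of Heisenberg and of Donoho and Stark \cite{DS}, come from a single inequality. They call a matrix $A$ \emph{$k$-Hadamard} if its entries have modulus at most $1$ and $\norm{(A^*A)^{-1}}_{\infty\to\infty}\le1/k$. For these matrices their main theorem, the \emph{primary uncertainty principle}, reads
\begin{equation}\label{eq:primary}
\norm v_1\norm{Av}_1\ge k\norm v_\infty\norm{Av}_\infty .
\end{equation}

Results beyond the reach of \eqref{eq:primary} have generally relied on the unitarity condition $A^*A=kI$. This is the case for the $L^p$ norm inequalities with $p>1$ in \cite{WW,HLW,Tang1}. It is also the case for the multidimensional Heisenberg inequality, which was posed as an open problem in \cite{WW}. Tang \cite{Tang2} solved that problem for the Fourier transform, using the Hausdorff--Young inequality. Dias, Luef and Prata \cite{DLP} treated all unitary $k$-Hadamard operators and an open range of $L^q$ norms, with unspecified constants, and noted that they had no Hausdorff--Young inequality for general $k$-Hadamard operators. Recently Ayoush \cite{Ay} proved that the $L^p$ approximate support inequalities, $1<p\le2$, are false without unitarity.

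This leaves two basic questions. Do general $k$-Hadamard matrices obey anything stronger than \eqref{eq:primary}? And is there one inequality from which all their uncertainty principles follow?

\subsection{The weighted theme and its converse}

We answer both questions affirmatively, the second up to a factor $3/4$ in $k$. Our replacement for \eqref{eq:primary} is Theorem \ref{thm:weighted}: if $A$ is $k$-Hadamard and $w=Av$, then
\begin{equation}\label{eq:theme}
\sum_j\frac{\ab{w_j}^2}{1+b_j}\ \ge\ k\sum_i\frac{a_i}{1+a_i}\ab{v_i}^2
\qquad\text{for all }a,b\ge0\text{ with }\norm a_1\norm b_1\le k .
\end{equation}
Particular uncertainty principles come from choosing the weights and, if necessary, averaging over a scale parameter. The primary principle is a limiting case.

Our main result, Theorem \ref{thm:main}, is the converse. If $v,w$ satisfy \eqref{eq:theme} and $\norm w_\infty\le\norm v_1$, then after appending zeros we have $w=Av$ for some square $\frac34k$-Hadamard matrix $A$. So every statement about $(v,Av)$ that holds for all $k$-Hadamard matrices, and is unaffected by appending zeros, follows from these two inequalities with $\frac34k$ in place of $k$. A converse with no loss at all is false (Proposition \ref{prop:noexact}). For tensor powers, however, we determine the exact rate (Theorem \ref{thm:tensor}).

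Both directions have consequences on $\R^n$. The weighted inequality gives Heisenberg's inequality for $n\ge3$ without unitarity, with a constant that is optimal up to a factor $1+O(1/n)$. The converse produces a counterexample for $n=2$ (Theorem \ref{thm:heis}). For unitary operators we settle both endpoints of the range of $L^q$ norms in \cite{DLP}, and find the asymptotically optimal constant throughout that range (Theorem \ref{thm:q}).

Several of our tools are classical. The splitting in Lemma \ref{lem:split} is the usual $K$-functional estimate for operators bounded $L^1\to L^\infty$ and $L^2\to L^2$, as in Jodeit and Torchinsky \cite{JT}; we apply it to a left inverse of $A$. Interpolation theory also provides converses to that estimate, up to constants; see \cite{Ov} and \cite[Section 2]{ST}. Those converses give operators obeying two upper bounds, whereas we need a lower bound on $A^*A$, or exact unitarity. For this we use the max-flow min-cut theorem \cite{FF}, Schur's test and Halmos's dilation \cite{Ha}. Averaging a splitting over scales is also familiar, for example from the work of Rumin \cite{Ru}.

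\subsection{Outline of the paper}

Section \ref{sec:weighted} proves the weighted principle and compares it with the primary one. Section \ref{sec:finite} contains the converse theorems, and Section \ref{sec:infinite} treats Heisenberg's inequality. Two more technical proofs are in Appendix \ref{sec:app}.

\section{The weighted uncertainty principle}\label{sec:weighted}

We work on $\sigma$-finite measure spaces $X,Y$, so that one proof serves for both matrices and operators. Vectors are functions on a finite set with counting measure.

\subsection{Statement and proof}

\begin{Def}\label{def:full}
A linear map $A$ from a subspace $D\subseteq L^2(X)$ to $L^2(Y)$ is a \emph{full $k$-Hadamard operator} if
\begin{enumerate}
\item $\norm{Af}_\infty\le\norm f_1$ for all $f\in D$, and
\item for every integrable simple function $\phi$ there is $h\in D$ with $\norm h_\infty\le\norm\phi_\infty/k$ and $\inn{Af,Ah}=\inn{f,\phi}$ for all $f\in D$.
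\end{enumerate}
\end{Def}

The equation in the second condition is the weak form of $A^*Ah=\phi$. For matrices, therefore, this is exactly the notion of a $k$-Hadamard matrix. The second condition also holds whenever $A^*A=kI$ on $L^2$, as for the Fourier transform and the normalized linear canonical transforms. In infinite dimensions, \cite[Definition 4.4]{WW} does not ask that $A^*Ah=\phi$ be solvable. We will see in Section \ref{sec:heis} that this requirement cannot simply be dropped.

\begin{Def}
A pair $(f,g)\in L^2(X)\times L^2(Y)$ is \emph{$k$-uncertain} if
\begin{equation}\label{eq:weighted}
\int_Y\frac{\ab g^2}{1+b}\ \ge\ k\int_X\frac{a}{1+a}\ab f^2
\end{equation}
for all non-negative $a\in L^1(X)$ and $b\in L^1(Y)$ with $\norm a_1\norm b_1\le k$.
\end{Def}

\begin{thm}[Weighted uncertainty principle]\label{thm:weighted}
If $A$ is a $k$-Hadamard matrix, or more generally a full $k$-Hadamard operator, then $(f,Af)$ is $k$-uncertain for every $f$ in its domain.
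\end{thm}

The hypothesis gives no upper bound on the $L^2$ norm of $A$. It does control the $L^2$ norm of a left inverse, because $(A^*A)^{-1}$ is self-adjoint.

\begin{lem}\label{lem:split}
Let $A$ be as above and $g=Af$. For all $\phi\in L^1\cap L^2(X)$ and $\psi\in L^1\cap L^2(Y)$,
\begin{equation}\label{eq:split}
k\ab{\inn{f,\phi}}\le\norm\phi_1\norm\psi_1+\sqrt k\,\norm\phi_2\norm{g-\psi}_2 .
\end{equation}
\end{lem}

\begin{proof}
The second condition of Definition \ref{def:full} shows that $A$ is injective, and that the difference of two solutions $h$ for the same $\phi$ lies in its kernel. So $h=R\phi$ is unique, and $R$ is linear. Moreover
\[
\inn{R\phi',\phi}=\inn{AR\phi',AR\phi}=\inn{\phi',R\phi}.
\]
Hence the bound $\norm{R\phi}_\infty\le\norm\phi_\infty/k$ gives $\norm{R\phi}_1\le\norm\phi_1/k$ by duality, and then $\norm{R\phi}_2\le\norm\phi_2/k$ by the Riesz--Thorin theorem. Therefore
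\begin{equation}\label{eq:AR}
\norm{AR\phi}_\infty\le\norm\phi_1/k,\qquad \norm{AR\phi}_2^2=\inn{R\phi,\phi}\le\norm\phi_2^2/k .
\end{equation}
Writing $\inn{f,\phi}=\inn{\psi,AR\phi}+\inn{g-\psi,AR\phi}$ proves \eqref{eq:split} for simple $\phi$. The general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weighted}]
Let $g=Af$, $\phi=\frac a{1+a}f$ and $\psi=\frac b{1+b}g$. Put
\[
I_1=\int\frac{a\ab f^2}{(1+a)^2},\quad I_2=\norm\phi_2^2,\qquad J_1=\int\frac{b\ab g^2}{(1+b)^2},\quad J_2=\norm{g-\psi}_2^2 .
\]
Then $I=I_1+I_2=\inn{f,\phi}$ is the integral on the right of \eqref{eq:weighted}, and $J=J_1+J_2$ is the one on the left. By Cauchy--Schwarz, $\norm\phi_1^2\le\norm a_1I_1$ and $\norm\psi_1^2\le\norm b_1J_1$. So \eqref{eq:split} gives
\[
kI\le\sqrt k\left(\sqrt{I_1J_1}+\sqrt{I_2J_2}\right)\le\sqrt{kIJ},
\]
which is to say $kI\le J$.
\end{proof}

\begin{rem}
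Equality holds for the Fourier transform on a finite abelian group when $f=a=\one_H$ and $b=\one_{H^\perp}$ for a subgroup $H$. Note also that if $k=1$ and $\norm f_2=\norm g_2$, then \eqref{eq:weighted} takes the symmetric form
\begin{equation}\label{eq:sym}
\int\frac{\ab f^2}{1+a}+\int\frac{\ab g^2}{1+b}\ge\norm f_2^2 .
\end{equation}
\end{rem}

\subsection{Two variations: norms and cuts}

In this subsection $(v,w)$ is a $k$-uncertain pair of non-zero vectors. We write $p'=p/(p-1)$, and $v_S$ for the restriction of $v$ to a set $S$ of coordinates.

\begin{cor}[One-sided Hausdorff--Young inequality]\label{cor:hy}
For $1\le p\le2$, we have $\norm w_p\ge k^{1/p}\norm v_{p'}$.
\end{cor}

\begin{proof}
By continuity we may assume that $\theta=2/p-1$ lies in $(0,1)$. Let $a_i=\ab{v_i}^{p'}/\norm v_{p'}^{p'}$ and $b_j=k\ab{w_j}^p/\norm w_p^p$. Apply \eqref{eq:weighted} with the weights $a/t$ and $tb$, and integrate against $t^{\theta-1}\dd t$ over $(0,\infty)$. After cancelling the factor $\int_0^\infty t^{\theta-1}(1+t)^{-1}\dd t$, we get
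\[
k^{-\theta}\norm w_p^2=\sum_{w_j\ne0}b_j^{-\theta}\ab{w_j}^2\ge k\sum_ia_i^\theta\ab{v_i}^2=k\norm v_{p'}^2 .\qedhere
\]
\end{proof}

The case $p=1$, multiplied by the trivial bound $\norm v_1\ge\norm{Av}_\infty$, is the primary principle \eqref{eq:primary}.\footnote{In \cite[Theorem 2.1]{WW}, $A^*$ may be replaced by any operator $B$ with $\norm B_{1\to\infty}\le1$. In that generality nothing more can be said: every pair with $\norm w_\infty\le\norm v_1$ and $k\norm v_\infty\le\norm w_1$ arises, on the one-dimensional spaces spanned by $v$ and $w$.} The next variation is the one that we will reverse.

\begin{cor}[Cut uncertainty principle]\label{cor:cut}
For all sets $S,T$ and all $t>0$,
\begin{equation}\label{eq:cut-t}
2t\norm{v_S}_1\norm{w_T}_1+\norm{w_{T^c}}_2^2\ge(2t-t^2)\,k\norm{v_S}_2^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:cut}
\norm{v_S}_1\norm{w_T}_1+\norm{w_{T^c}}_2^2\ge\tfrac34k\norm{v_S}_2^2 .
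\end{equation}
\end{cor}

\begin{proof}
We may assume that $S$ and $T$ lie in the supports of $v$ and $w$. If either is empty, the claim follows from $\norm w_2^2\ge k\norm v_2^2$. Otherwise take
\[
a=\frac{tk\ab v\one_S}{\norm{w_T}_1},\qquad b=\frac{\ab w\one_T}{t\norm{v_S}_1}.
\]
Since $\frac1{1+b}\le\frac1b$ on $T$, the left side of \eqref{eq:weighted} is at most $t\norm{v_S}_1\norm{w_T}_1+\norm{w_{T^c}}_2^2$. On $S$ the AM--GM inequality gives $\frac a{1+a}\ge2t-t^2\frac{1+a}a$. So the right side is at least $(2t-t^2)k\norm{v_S}_2^2-t\norm{v_S}_1\norm{w_T}_1$. This proves \eqref{eq:cut-t}, and \eqref{eq:cut} is the case $t=\frac12$.
\end{proof}

\begin{rem}
The gain over the norm inequalities is unbounded. Let $v$ have one entry $1$ and $M^2$ entries $1/M$, and let $w$ have one entry $M$ and $M^6$ entries $M^{-5/2}$. Then $\norm w_\infty\le\norm v_1$, and for $1\le p\le 2$ we have $\norm w_p^p\ge M^{3/2}$ and $\norm v_{p'}^p\le2$. Thus \eqref{eq:primary} and all of Corollary \ref{cor:hy} allow $k=M^{3/2}/2$. But \eqref{eq:cut}, applied to the two largest entries, forces $k\le8M/3$.
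\end{rem}

\section{Finite-dimensional uncertainty principles: the converse}\label{sec:finite}

We now ask which pairs of vectors actually occur. Say that a matrix $A$ \emph{sends $v$ to $w$} if $A(v,0,\dots,0)=(w,0,\dots,0)$, where any number of zeros, possibly none, may be appended to each vector.

\subsection{General \texorpdfstring{$k$}{k}-Hadamard matrices}

A matrix with entries bounded by $1$ can send $v$ to $w$ only if $\norm w_\infty\le\norm v_1$. For non-zero vectors satisfying this condition, define
\begin{align*}
K(v,w)&=\sup\{k:\text{some $k$-Hadamard matrix sends $v$ to $w$}\},\\
\kappa(v,w)&=\min_{S,T:\ v_S\ne0}\frac{\norm{v_S}_1\norm{w_T}_1+\norm{w_{T^c}}_2^2}{\norm{v_S}_2^2}.
\end{align*}
The second quantity is easy to evaluate. The inequality $\kappa\ge k$ need only be tested on sets of largest coordinates, since the worst $T$ for a given $S$ is $\{j:\ab{w_j}>\norm{v_S}_1\}$, and the worst $S$ for a given $T$ is $\{i:k\ab{v_i}>\norm{w_T}_1\}$.

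\begin{thm}[Converse to the uncertainty principle]\label{thm:main}
Let $v,w$ be non-zero vectors with $\norm w_\infty\le\norm v_1$. Then
\[
\kappa(v,w)\le K(v,w)\le\tfrac43\kappa(v,w),
\]
and both constants are best possible. Moreover, if $(v,w)$ is $k$-uncertain, then some square $\frac34k$-Hadamard matrix sends $v$ to $w$.
\end{thm}

We will build one corner of the matrix from a network flow. The next lemma supplies the remaining entries.

\begin{lem}\label{lem:dilate}
Let $C\in\C^{n\times n}$ have $\norm C_{2\to2}\le1$, and let $\varepsilon>0$. Then $C$ is the top-left corner of a unitary matrix whose other entries have modulus at most $\varepsilon$.
\end{lem}

\begin{proof}
Halmos's dilation $\smat{C&(I-CC^*)^{1/2}\\(I-C^*C)^{1/2}&-C^*}$ is unitary. For $N=2^\ell\ge n$, its direct sum with $I_{N-n}$ has the form $\smat{C&E_1\\E_2&I_N+E_3}$, where each $E_i$ has at most $n^2$ non-zero entries, all of modulus at most $2$. Let $H_1,H_2$ be the $\ell$th tensor powers of $\frac1{\sqrt2}\smat{1&1\\1&-1}$ and $\frac1{\sqrt2}\smat{1&i\\i&1}$. All entries of the unitary matrices $H_1$, $H_2$ and $H_1H_2$ have modulus $N^{-1/2}$. Multiplying by $I\oplus H_1$ on the left and $I\oplus H_2$ on the right gives the unitary matrix
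\[
\begin{pmatrix}C&E_1H_2\\H_1E_2&H_1H_2+H_1E_3H_2\end{pmatrix},
\]
whose entries outside $C$ are $O_n(N^{-1/2})$. Now take $N$ large.
\end{proof}

\begin{prop}\label{prop:flow}
Let $v,w$ be as in Theorem \ref{thm:main}, and let $0<k\le\kappa(v,w)$. Then some square $k$-Hadamard matrix $A$ with orthogonal columns sends $v$ to $w$. If $\norm w_2^2=k\norm v_2^2$, we can take $A^*A=kI$.
\end{prop}

\begin{proof}
By appending zeros, and multiplying rows and columns by scalars of modulus $1$, we may assume that $v,w\in\R_{\ge0}^n$. Form a network with a source, a sink, a vertex $i$ for each coordinate of $v$, and a vertex $j$ for each coordinate of $w$. Its edges and their capacities are
\[
\text{source}\to i:\ kv_i^2,\qquad i\to j:\ v_iw_j,\qquad j\to\text{sink}:\ w_j^2 .
\]
The cut that places the vertices $i\in S$ and $j\in T^c$ with the source has capacity
\[
k\norm{v_{S^c}}_2^2+\norm{v_S}_1\norm{w_T}_1+\norm{w_{T^c}}_2^2\ge k\norm v_2^2 .
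\]
By the max-flow min-cut theorem, some flow saturates all the edges at the source. Let $\pi_{ij}$ be its value on $i\to j$. The total capacity entering $j$ is $\norm v_1w_j\ge w_j^2$. So we can increase the numbers $\pi_{ij}$ until
\[
0\le\pi_{ij}\le v_iw_j,\qquad\sum_i\pi_{ij}=w_j^2,\qquad\sum_j\pi_{ij}\ge kv_i^2 .
\]

Let $P_{ji}=\pi_{ij}/(v_iw_j)$, or $0$ if $v_iw_j=0$. Then $P$ has entries in $[0,1]$ and $Pv=w$. Let $d_i=\sum_j\pi_{ij}/v_i^2$, or $k$ if $v_i=0$, and let $\Delta$ be the diagonal matrix with these entries. Then
\begin{equation}\label{eq:d}
d_i\ge k\qquad\text{and}\qquad\sum_id_iv_i^2=\norm w_2^2 .
\end{equation}
For any $z\in\C^n$, Cauchy--Schwarz gives
\[
\ab{(Pz)_j}^2\le\Big(\sum_iP_{ji}v_i\Big)\sum_{v_i>0}P_{ji}\frac{\ab{z_i}^2}{v_i}=\sum_{v_i>0}\pi_{ij}\frac{\ab{z_i}^2}{v_i^2}.
\]
Summing over $j$ shows that $\norm{Pz}_2^2\le\sum_id_i\ab{z_i}^2$, that is, $\norm{P\Delta^{-1/2}}_{2\to2}\le1$.

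Let $U$ be the unitary matrix given by Lemma \ref{lem:dilate} for $C=P\Delta^{-1/2}$ and $\varepsilon=(\max_id_i)^{-1/2}$. Set $A=U(\Delta^{1/2}\oplus\sqrt kI)$. The corner of $A$ is $P$, its other entries have modulus at most $1$, and $A^*A=\Delta\oplus kI$. So $A$ is $k$-Hadamard. The vector $A(v,0)$ begins with $Pv=w$, and by \eqref{eq:d} it has the same $L^2$ norm as $w$. Hence it equals $(w,0)$. Finally, if $\norm w_2^2=k\norm v_2^2$, then \eqref{eq:d} forces $\Delta=kI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:flow} gives $\kappa\le K$. By \eqref{eq:cut}, a $k$-uncertain pair has $\kappa\ge\frac34k$. With Theorem \ref{thm:weighted} this gives $K\le\frac43\kappa$, and with Proposition \ref{prop:flow} it gives the last assertion.

For $v=w=(1)$ we have $K=\kappa=1$. For the other constant, take the Fourier matrix of $\mathbb Z/k\mathbb Z$. It is $k$-Hadamard, and it sends $v=(1,\frac12,\dots,\frac12)$ to $w=(\frac{k+1}2,\frac12,\dots,\frac12)$. So $K\ge k$, while $S=T=\{1\}$ shows that $\kappa\le\frac{k+1}2+\frac{k-1}4=\frac{3k+1}4$.
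\end{proof}

\begin{rem}
The theorem reduces the construction of counterexamples to a calculation with two vectors. For instance, let $k\ge2$, $w=(k)$ and $v=(1,\varepsilon,\dots,\varepsilon)$, with $\lceil k/\varepsilon\rceil$ small entries. Then $\kappa(v,w)\ge k$ for small $\varepsilon$. Yet for every $p>1$, both vectors concentrate in $L^p$ on one coordinate as $\varepsilon\to0$. This recovers the negative result of Ayoush \cite{Ay}.
\end{rem}

\subsection{Unitary matrices}

For unit vectors $v,w$, let $c(v,w)$ be the infimum of $\max_{i,j}\ab{U_{ji}}$ over all unitary $U$ that send $v$ to $w$. In quantum-mechanical terms, this is the least overlap of two bases in which a single state can have the amplitudes $v$ and $w$. Put
\[
\gamma(v,w)=\max_{S,T:\ v_S,w_T\ne0}\frac{\norm{v_S}_2^2+\norm{w_T}_2^2-1}{\norm{v_S}_1\norm{w_T}_1}.
\]

\begin{thm}[Converse for unitary matrices]\label{thm:unitary}
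For all unit vectors $v,w$, we have $\frac12\gamma(v,w)\le c(v,w)\le\gamma(v,w)$. Both constants are best possible.
\end{thm}

\begin{proof}
If $U$ is unitary with entries bounded by $c$, then $U/c$ is $c^{-2}$-Hadamard. So \eqref{eq:cut-t} with $t=1$ gives $\gamma\le2c$. Conversely, the definition of $\gamma$ gives $\norm{w/\gamma}_\infty\le\norm v_1$, by taking $S$ to be everything and $T$ a singleton. It also gives $\kappa(v,w/\gamma)\ge\gamma^{-2}$. Proposition \ref{prop:flow} with $k=\gamma^{-2}$ now yields a matrix $A$ such that $\gamma A$ is unitary, sends $v$ to $w$, and has entries bounded by $\gamma$.

For $v=w=(1)$ we have $c=\gamma=1$. Next, let $v=w\in\C^n$ be the unit vector proportional to $(1+\sqrt n,1,\dots,1)$. It is fixed by the unitary Fourier matrix, so $c\le n^{-1/2}$. Since $v_1^2=(1+n^{-1/2})/2$, the choice $S=T=\{1\}$ gives $\gamma\ge2/(\sqrt n+1)$.
\end{proof}

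\subsection{Exact converses: impossibility and possibility}

One would like to remove the factor $\frac34$ from the last assertion of Theorem \ref{thm:main}. This cannot be done.

\begin{prop}\label{prop:noexact}
The pair $v=(2,2,1)$, $w=(5,5,2)$ is $6$-uncertain and has $\norm w_\infty=\norm v_1$, but $K(v,w)<6$.
\end{prop}

\begin{proof}
The symmetric matrix $M=\smat{1&1&1\\1&1&1\\1&1&-2}$ has eigenvalues $0,\pm\sqrt6$ and satisfies $Mw=6v$. Its entries are at most $1$, so for non-negative $\phi,\psi$,
\[
6\inn{v,\phi}=\inn{\psi,M\phi}+\inn{w-\psi,M\phi}\le\norm\phi_1\norm\psi_1+\sqrt6\norm\phi_2\norm{w-\psi}_2 .
\]
As $v,w\ge0$, these are the only cases of \eqref{eq:split} needed in the proof of Theorem \ref{thm:weighted}. Thus the pair is $6$-uncertain.

Suppose a $k$-Hadamard matrix $A$ sends $v$ to $w$, and let $P$ be the $3\times3$ top-left corner of $kA(A^*A)^{-1}$. Then $P^*w=kv$, and by \eqref{eq:AR} we have $\ab{P_{ji}}\le1$ and $\norm P_{2\to2}\le\sqrt k$. If $K(v,w)\ge6$, compactness gives such a $P$ with $k=6$. Since $6v_1=6v_2=\norm w_1$, its first two columns consist of ones. Since $\inn{Pv,w}=54=\norm w_2^2$ and $\norm{Pv}_2^2\le54$, we have $Pv=w$. The last row now gives $P_{33}=-2$, a contradiction.
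\end{proof}

An exact answer does exist for tensor powers. For a unit vector $v$, let $H_\alpha(v)=\frac1{1-\alpha}\log\sum_i\ab{v_i}^{2\alpha}$ be the R\'enyi entropy, defined at $\alpha=1,\infty$ by continuity. Thus $\log\norm v_p=(\frac1p-\frac12)H_{p/2}(v)$. The inequalities of Maassen and Uffink \cite{MU} state that
\begin{equation}\label{eq:MU}
H_\alpha(v)+H_\beta(w)\ge-2\log c(v,w)\qquad\text{for }\alpha,\beta\in[\tfrac12,\infty]\text{ with }\tfrac1\alpha+\tfrac1\beta=2 .
\end{equation}
It turns out that in the limit, Corollary \ref{cor:hy} and \eqref{eq:MU} are the only constraints.

\begin{thm}[Exact converse for tensor powers]\label{thm:tensor}
\leavevmode
\begin{enumerate}
\item For non-zero $v,w$ with $\norm w_\infty\le\norm v_1$,
\[
\lim_{N\to\infty}K(v^{\otimes N},w^{\otimes N})^{1/N}=\min_{1\le p\le2}\frac{\norm w_p^p}{\norm v_{p'}^p}.
\]
\item For unit vectors $v,w$, with $\alpha,\beta$ ranging as in \eqref{eq:MU},
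\[
\lim_{N\to\infty}-\frac2N\log c(v^{\otimes N},w^{\otimes N})=\min_{\alpha,\beta}\big(H_\alpha(v)+H_\beta(w)\big).
\]
\end{enumerate}
\end{thm}

The reason is that a small cut in a tensor power is always detected by some norm. This is the content of the next lemma, which we prove in Appendix \ref{sec:app}.

\begin{lem}\label{lem:types}
Fix non-zero $v,w$, and let $V=v^{\otimes N}$ and $W=w^{\otimes N}$. Suppose that $V_S\ne0$ and
\[
\norm{V_S}_1\norm{W_T}_1+\norm{W_{T^c}}_2^2\le k\norm{V_S}_2^2 .
\]
Then $\norm W_p^p\le e^{o(N)}k\norm{V_S}_{p'}^p$ for some $p\in[1,2]$, where the $o(N)$ term is independent of $S,T,k$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
In the first part, the upper bound is Corollary \ref{cor:hy}. The lower bound follows from $K\ge\kappa$ and Lemma \ref{lem:types} with $k=\kappa(V,W)$.

In the second part, call the minimum $h$. The upper bound is \eqref{eq:MU}. For the lower bound, fix $0<k<e^h$. By Theorem \ref{thm:unitary}, it suffices to show that $\gamma(V,W)\le k^{-N/2}$ for large $N$. If this fails, then for infinitely many $N$ there are $S,T$ with
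\begin{equation}\label{eq:bad}
k^{-N/2}\norm{V_S}_1\norm{W_T}_1<\norm{V_S}_2^2+\norm{W_T}_2^2-1\le1 .
\end{equation}
Lemma \ref{lem:types}, applied to $v$ and $\sqrt kw$ with parameter $k^N$, gives $p\in[1,2]$ such that
\begin{equation}\label{eq:t}
\norm W_p\le e^{o(N)}k^{Nt}\norm{V_S}_{p'},\qquad t=\tfrac1p-\tfrac12 .
\end{equation}
Since $\norm W_p\ge e^{Nth}\norm V_{p'}$ and $h>\log k$, this forces $t=o(1)$. As $\norm W_p\ge1$ and $\norm{V_S}_{p'}\le\norm{V_S}_2$, it then follows from \eqref{eq:t} that $\norm{V_S}_2\ge e^{-o(N)}$. By the symmetry of \eqref{eq:bad}, also $\norm{W_T}_2\ge e^{-o(N)}$.

Since $H_1(v)+H_1(w)\ge h$, we can fix $\alpha>1$ with $H_\alpha(v)+H_\alpha(w)>\log k$. Let $s=\frac{2\alpha-2}{2\alpha-1}$. H\"older's inequality gives
\[
\norm{V_S}_2^2\le\norm{V_S}_1^s\Big(\sum_i\ab{V_i}^{2\alpha}\Big)^{1-s}=\left(\norm{V_S}_1e^{-NH_\alpha(v)/2}\right)^s,
\]
and likewise for $W_T$. Hence $\norm{V_S}_1\norm{W_T}_1\ge e^{N(H_\alpha(v)+H_\alpha(w))/2-o(N)}$, contradicting \eqref{eq:bad}.
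\end{proof}

\section{Uncertainty principles in infinite dimensions}\label{sec:infinite}

From now on $X=Y=\R^n$, and $V(f)=\int\ab x^2\ab{f(x)}^2\dd x$. Let $\omega_n$ be the volume of the unit ball. By Stirling's formula,
\[
\omega_n^{-4/n}=(1+o(1))\left(\frac n{2\pi e}\right)^2 .
\]
We write $\rho(x)=\omega_n\ab x^n$ and $N_\alpha(f)=\norm{\rho^\alpha f}_2$, so that $N_{1/n}(f)^2=\omega_n^{2/n}V(f)$. Replacing $(Af)(\xi)$ by $(Af)(k^{1/n}\xi)$ turns a full $k$-Hadamard operator into a full $1$-Hadamard one. This dilation accounts for the powers of $k$ below, so we take $k=1$ in the proofs.

\subsection{A Pitt inequality for \texorpdfstring{$k$}{k}-Hadamard operators}

Call a measurable $\sigma:\R^n\to[0,\infty]$ a \emph{gauge} if $\{\sigma\le t\}$ has measure at most $t$ for all $t>0$. For example, $\rho$ is a gauge. With an unspecified constant, the next inequality would follow from \eqref{eq:AR} by real interpolation. We need the fact that the constant tends to $1$ as $\alpha\to0$.

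\begin{thm}[Pitt inequality]\label{thm:pitt}
Let $(f,g)$ be $1$-uncertain, let $\sigma$ be a gauge, and let $0<\alpha<\frac12$. Then
\[
\norm{\sigma^{-\alpha}f}_2\le P_\alpha N_\alpha(g),\qquad\text{where }P_\alpha=\frac{1+2\alpha}{1-2\alpha}.
\]
\end{thm}

\begin{proof}
For $s>0$, let $a=\big((s/\sigma)^{1/2-\alpha}-1\big)_+$ and $b=\big((s\rho)^{-1/2-\alpha}-1\big)_+$. Since $\int_0^1(t^{-\beta}-1)\dd t=\beta/(1-\beta)$ for $0<\beta<1$, we have $\norm a_1\le s/P_\alpha$ and $\norm b_1=P_\alpha/s$. So \eqref{eq:weighted} gives
\[
\int\big(1-(\sigma/s)^{1/2-\alpha}\big)_+\ab f^2\le\int\min(1,s\rho)^{1/2+\alpha}\ab g^2 .
\]
Integrate against $2\alpha s^{-2\alpha-1}\dd s$. The weights on the left and right become, respectively,
\[
\sigma^{-2\alpha}\Big(1-\frac{2\alpha}{1/2+\alpha}\Big)=\frac{\sigma^{-2\alpha}}{P_\alpha}\qquad\text{and}\qquad\rho^{2\alpha}\Big(\frac{2\alpha}{1/2-\alpha}+1\Big)=P_\alpha\rho^{2\alpha}.\qedhere
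\]
\end{proof}

\subsection{The Heisenberg uncertainty principle}\label{sec:heis}

For $n=1$, Wigderson and Wigderson \cite[Theorem 4.11]{WW} deduced from the primary principle alone that
\begin{equation}\label{eq:WWheis}
V(f)V(Af)\ge2^{-12}k^2\norm f_2^2\norm{Af}_2^2
\end{equation}
whenever $f,Af\in L^1$. For unitary $A$ with $k=1$, Hirschman's entropy argument \cite{Hi} (see also \cite{FL}) gives such an inequality in every dimension, with constant $(n/2\pi e)^2$. We now determine what remains true without unitarity. Let $C_n$ be the largest constant such that
\[
V(f)V(Af)\ge C_nk^{1+2/n}\norm f_2^4
\]
for all full $k$-Hadamard operators $A$ on $\R^n$ and all non-zero $f$ in their domains.

\begin{thm}[Heisenberg uncertainty principle without unitarity]\label{thm:heis}
\leavevmode
\begin{enumerate}
\item For $n\ge3$,
\[
\Big(\frac{n-2}{n+2}\Big)^2\le\omega_n^{4/n}C_n\le\Big(\frac n{n+2}\Big)^2 .
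\]
In particular $C_n=(1+o(1))(n/2\pi e)^2$. For all large $n$, we have more precisely
\[
1-\frac8n\le\omega_n^{4/n}C_n\le1-\frac{7.97}n .
\]
Both upper bounds come from unitary operators.
\item We have $C_1>0$ and $C_2=0$.
\item For every $n\ge2$, the ratio $V(f)V(Af)/(\norm f_2^2\norm{Af}_2^2)$ has infimum $0$ over full $1$-Hadamard operators. So \eqref{eq:WWheis} itself does not extend to any higher dimension.
\end{enumerate}
\end{thm}

Most of our examples are made from matrices. We use the standard fact that two non-atomic $\sigma$-finite standard Borel measure spaces of the same total measure are isomorphic.

\begin{lem}\label{lem:transfer}
Let $M\in\C^{m\times m}$ be $k$-Hadamard and $w=Mv$. There are a full $1$-Hadamard operator $A$, bounded on $L^2(\R^n)$, and a function $f$ with
\[
f=\sum_iv_i\one_{\{i-1\le\rho<i\}},\qquad Af=\sum_jw_j\one_{\{j-1\le k\rho<j\}}.
\]
If $M^*M=kI$, then $A$ is unitary.
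\end{lem}

\begin{proof}
The Fourier transform $\mathcal F$ on the $2$-adic field $\mathbb Q_2$ is unitary and has a kernel of modulus $1$. It fixes the indicator of $\mathbb Z_2$, a set of measure $1$. The operator $B=M\otimes\mathcal F$ on $\{1,\dots,m\}\times\mathbb Q_2$ has a kernel bounded by $1$, and $B^*B=M^*M\otimes I$. So $B$ is full $k$-Hadamard, and it maps $v\otimes\one_{\mathbb Z_2}$ to $w\otimes\one_{\mathbb Z_2}$. Identify the underlying space with $\R^n$ by an isomorphism taking $\{i\}\times\mathbb Z_2$ to $\{i-1\le\rho<i\}$, and then dilate as above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:heis}]
Let $n\ge3$. By Cauchy--Schwarz and Theorems \ref{thm:weighted} and \ref{thm:pitt},
\begin{equation}\label{eq:heis}
\norm f_2^2\le N_{1/n}(f)N_{-1/n}(f)\le\frac{n+2}{n-2}N_{1/n}(f)N_{1/n}(Af).
\end{equation}
Squaring gives both lower bounds, since $(\frac{n-2}{n+2})^2\ge1-\frac8n$. Lemma \ref{lem:transfer} with $M=v=(1)$ gives a unitary $A$ with $f=Af=\one_{\{\rho<1\}}$. Here $N_{1/n}(f)^2=\frac n{n+2}$, which proves the first upper bound.

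For the second, let $\lambda>1$. Identify $\R^n$ with $\R$ by an isomorphism taking each shell $\{\lambda^j\le\rho<\lambda^{j+1}\}$ to $\{t:\lambda^j\le\ab{2t}<\lambda^{j+1}\}$, and let $A$ correspond to the Fourier transform on $\R$. Letting $\lambda\to1$ shows that, for each Schwartz function $u$ on $\R$ with $\norm u_2=1$,
\[
\omega_n^{4/n}C_n\le\int\ab{2t}^{2/n}\ab u^2\int\ab{2t}^{2/n}\ab{\hat u}^2=1+\frac2n\big(L(u)+\log4\big)+O_u(n^{-2}),
\]
where $L(u)=\int\log\ab t\,(\ab u^2+\ab{\hat u}^2)\dd t$. Beckner's sharp logarithmic uncertainty principle \cite{Be} says that $\inf_uL(u)=\Gamma'(\frac14)/\Gamma(\frac14)-\log\pi$. Hence $2(\inf L+\log4)=-7.9717\ldots$, which completes the first part.

Let $n=1$. If $V(f)$ and $V(Af)$ are finite, then $f,Af\in L^1$. Taking $\psi=Af$ and $\psi=0$ in \eqref{eq:split} gives $\norm f_\infty\le\norm{Af}_1$ and $\norm f_2\le\norm{Af}_2$. So the primary principle holds, and \eqref{eq:WWheis} gives $C_1\ge2^{-12}$.

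It remains to construct the counterexamples. Write $h_m=1+\frac12+\dots+\frac1m$. Given $m$, choose $\ell$ with $\sqrt{h_\ell}\ge2m$, and set
\[
k=mh_m,\qquad w_j=\frac{2m}j\quad(1\le j\le m),\qquad v_1=1,\quad v_i=\frac1{i\sqrt{h_\ell}}\quad(2\le i\le\ell).
\]
Then $\norm w_\infty\le\norm v_1$, $\sum_iiv_i^2\le2$ and $\norm w_1=2k$. If $\norm{w_T}_1\ge k$, then $\norm{v_S}_1\norm{w_T}_1\ge k\norm{v_S}_2^2$, because all $v_i\le1$. Otherwise $\norm{w_{T^c}}_2^2\ge2\norm{w_{T^c}}_1\ge2k\ge k\norm v_2^2$, because all $w_j\ge2$. So $\kappa(v,w)\ge k$.

Let $A$ and $f$ be given by Proposition \ref{prop:flow} and Lemma \ref{lem:transfer}. For $n\ge2$ we have $\norm f_2\ge1$ and $N_{1/n}(f)^2\le2$. The function $Af$ is supported on $\{\rho\le1/h_m\}$, so $V(Af)/\norm{Af}_2^2\to0$ as $m\to\infty$. This proves the third part. When $n=2$, we even have
\[
\omega_2V(Af)=\int\rho\ab{Af}^2\le\frac1{k^2}\sum_jjw_j^2=\frac4{h_m}\to0,
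\]
and so $C_2=0$.
\end{proof}

\begin{rem}
Fullness cannot be omitted from the first part. In \cite[Definition 4.4]{WW}, one asks only that $\norm A_{1\to\infty}\le1$, and that $\norm{A^*Af}_\infty\ge k\norm f_\infty$ when $f,Af\in L^1$. Let $B_t=\{\rho<t\}$, and fix $0<\varepsilon<1$. Partition the complement of $B_{1/\varepsilon}$ into sets $Y_1,Y_2,\dots$ of infinite measure, and choose norm-one functionals $\ell_1,\ell_2,\dots$ on $L^1$ whose common kernel is spanned by $f=\one_{B_1}$. Define
\[
Ah=\Big(\int_{B_\varepsilon}h\Big)\one_{B_{1/\varepsilon}}+\sum_j\ell_j(h)\one_{Y_j}.
\]
Only multiples of $f$ have integrable images, and $A^*Af=\one_{B_\varepsilon}$, so the weaker definition holds with $k=1$. But $V(Af)=O_n(\varepsilon^{1-2/n})$, which tends to $0$ with $\varepsilon$ when $n\ge3$.
\end{rem}

\subsection{A Heisenberg uncertainty principle for other norms}

Let $C_{n,q}$ be the largest constant such that
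\[
V(f)V(Af)\ge C_{n,q}\,k^{1+2/n-2/q}\norm f_q^2\norm{Af}_q^2
\]
for all non-zero $f\in L^2(\R^n)$ and all $A$ with $\norm A_{1\to\infty}\le1$ and $A^*A=kI$. For $n\ge3$, Dias, Luef and Prata \cite{DLP} proved such an inequality when $\frac{2n}{n+2}<q<\frac{2n}{n-2}$. They also showed that it fails for the Fourier transform when $q$ is outside the closure of this interval. Theorem \ref{thm:pitt} lets us complete their result.

\begin{thm}\label{thm:q}
Let $n\ge3$ and $1\le q\le\infty$. Then $C_{n,q}>0$ if and only if $\frac{2n}{n+2}<q\le\frac{2n}{n-2}$. Moreover, if $\theta\in[-1,1)$ is fixed and $\frac1q=\frac12+\frac\theta n$, then $C_{n,q}=(1+o(1))(n/2\pi e)^2$ as $n\to\infty$.
\end{thm}

The proof is in Appendix \ref{sec:app}.

\subsection{Open questions}

Two constants remain undetermined. The factor $\frac43$ in Theorem \ref{thm:main} is optimal for the formula $\kappa$, but the weighted principle may predict $K$ more accurately than $\kappa$ does. Also, Theorem \ref{thm:heis} locates the second-order term of $C_n$ only to within half a percent.

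\begin{open}
What is the largest $\delta$ such that every $k$-uncertain pair with $\norm w_\infty\le\norm v_1$ has $K(v,w)\ge\delta k$? We have shown that $\frac34\le\delta<1$. Does $n(1-\omega_n^{4/n}C_n)$ converge, and if so, to which number in $[7.97,8]$?
\end{open}

\appendix
\section{Proofs of some technical results}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:types}}

We use the method of types \cite[Section 11.1]{CT}. We may assume that $v\in\R_{\ge0}^n$ and $w\in\R_{\ge0}^m$. The vector $V$ takes at most $L=(N+1)^n$ values. So some value $\lambda>0$, taken $\ell$ times on $S$, satisfies $\norm{V_S}_2^2\le L\ell\lambda^2$. Since $\norm{V_S}_1\ge\ell\lambda$, the hypothesis gives
\begin{equation}\label{eq:two}
\norm{W_T}_1\le Lk\lambda,\qquad\norm{W_{T^c}}_2^2\le Lk\ell\lambda^2 .
\end{equation}
For $p\in[1,2]$ and a probability vector $Q$ on the support of $w$, with Shannon entropy $H(Q)$, define
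\[
F(Q,p)=N\Big(H(Q)+p\sum_jQ_j\log w_j\Big)-\log(\ell^{p-1}\lambda^p).
\]
Suppose that $NQ$ has integer entries. At least $(N+1)^{-m}e^{NH(Q)}$ coordinates of $W$ are indexed by sequences with empirical distribution $Q$, and each of them equals $\exp(N\sum_jQ_j\log w_j)$. At least half of them lie in $T$, or at least half lie in $T^c$. So \eqref{eq:two} gives
\[
\min\{F(Q,1),F(Q,2)\}\le\log k+O(\log N).
\]
By rounding and uniform continuity, the same holds for every $Q$ with error $o(N)$.

The function $F$ is continuous, concave in $Q$ and affine in $p$. By the minimax theorem, there is $p\in[1,2]$ with $\max_QF(Q,p)\le\log k+o(N)$. This maximum is attained at $Q_j=w_j^p/\norm w_p^p$, and equals $\log\norm W_p^p-\log(\ell^{p-1}\lambda^p)$. Finally, $\ell^{p-1}\lambda^p=(\ell^{1/p'}\lambda)^p\le\norm{V_S}_{p'}^p$. \qed

\subsection{Proof of Theorem \ref{thm:q}}

Write $\frac1q=\frac12+\frac\theta n$, so that the claimed range is $-1\le\theta<1$. Let $k=1$, $g=Af$, $P=\frac{n+2}{n-2}$ and $\Pi(\beta)=N_\beta(f)N_\beta(g)$. We may assume that $\Pi(1/n)<\infty$. By \eqref{eq:heis}, $\Pi(0)\le P\,\Pi(1/n)$, which is the case $\theta=0$. With H\"older's inequality, this gives
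\begin{equation}\label{eq:Pi}
\Pi(t/n)\le\Pi(0)^{1-t}\Pi(1/n)^t\le P\,\Pi(1/n)\qquad(0\le t\le1).
\end{equation}

Suppose that $-1\le\theta<0$, and let $\beta=-\theta/n=\frac12-\frac1q$. For $u=\min(\ab f,L)$, Chebyshev's inequality shows that $\sigma=\norm u_q^q/u^q$ is a gauge, and $\norm{\sigma^{-\beta}u}_2=\norm u_q$. Applying Theorem \ref{thm:pitt} and letting $L\to\infty$ gives $\norm f_q\le PN_\beta(g)$. By \eqref{eq:sym}, the pair $(g,f)$ is also $1$-uncertain, so $\norm g_q\le PN_\beta(f)$. Hence $\norm f_q\norm g_q\le P^3\Pi(1/n)$ by \eqref{eq:Pi}.

Suppose that $0<\theta<1$, and let $\beta=\theta/n$. Put $s=(N_{1/n}(f)/\norm f_2)^n$ and $\mu=1-\theta+\theta(\rho/s)^{2/n}$. By H\"older's inequality,
\[
\norm f_q\le\norm{\mu^{1/2}f}_2\norm{\mu^{-1/2}}_{1/\beta}=E^\beta\norm f_2^{1-\theta}N_{1/n}(f)^\theta,
\]
where
\[
E=\int_0^\infty(1-\theta+\theta t^{2/n})^{-n/(2\theta)}\dd t=\frac n2\int_0^\infty\Big(\frac{z^\theta}{1-\theta+\theta z}\Big)^{n/(2\theta)}\frac{\dd z}z .
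\]
The fraction in parentheses is at most $1$, so we may replace its exponent by $1$ to find $E=O_\theta(n)$. Doing the same for $g$ and using \eqref{eq:Pi}, we get $\norm f_q\norm g_q\le(O_\theta(n))^{2\theta/n}P\,\Pi(1/n)$.

In every case, then, $C_{n,q}>0$ and $\omega_n^{4/n}C_{n,q}\ge1-o(1)$. The unitary example $f=Af=\one_{\{\rho<1\}}$ gives $\omega_n^{4/n}C_{n,q}\le1$.

For $\ab\theta>1$, the inequality fails by \cite{DLP}. For $\theta=1$, take the Fourier transform and $f(x)=(2+\ab x)^{-n/2-1}(\log(2+\ab x))^{-1/q}$. Then $V(f)<\infty$ because $q<2$, and $V(\hat f)<\infty$ because $\nabla f\in L^2$. But $\norm f_q=\infty$. \qed

\end{document}
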